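\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{procl}{}[section]
\theoremstyle{definition}
\newtheorem{subsec}[procl]{}

\def\ZZ{{\mathbb Z}}
\def\cL{{\mathcal L}}
\def\OqMn{{\mathcal O}_q(M_n(k))}
\def\qhat{\widehat{q}\,}
\def\bfr{\mathbf{r}}
\def\eps{\varepsilon}
\def\nat{^{\natural}}
\def\tr{^{\mathrm{t}}}
\def\lambdatil{\widetilde{\lambda}}
\def\mutil{\widetilde{\mu}}
\def\rhotil{\widetilde{\rho}}
\def\br#1#2{\langle #1,#2\rangle}
\def\lsq#1#2{\{{\le}#1{\Vert}#2\}}
\def\grq#1#2{\{{\ge}#1{\Vert}#2\}}

\begin{document}

\title[Commutation relations from Laplace expansions]
{Commutation relations for quantum minors from Laplace expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goodearl's closed commutation relations for quantum minors are derived
directly from the quantum Laplace expansions, with no braiding and no
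induction. His formula for the braiding form follows as a consequence.
\end{abstract}

\maketitle

\section*{Introduction}

Two minors of a generic matrix commute, but two minors of a generic quantum
matrix seldom do, even up to a scalar. Reversing their order produces
correction terms, each again a product of two minors, and a {\it commutation
relation\/} is a record of these terms. To straighten products of minors, or
to compute modulo an ideal generated by minors, one has to know which terms
occur and with what coefficients.

Special cases were obtained inductively from the quantum Laplace expansions by
Parshall and Wang \cite{PaWa} and by Taft and Towber \cite{TaTo}, and Fioresi
\cite{Fi} gave an algorithm for the general case. Closed formulas, valid for
all pairs of minors in $\OqMn$, all fields $k$ and all $q\ne0$, are due to
Goodearl \cite[Theorem 5.2]{Go}. His proof starts from the coquasitriangular
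form $\bfr$ on $\OqMn$, whose existence rests on the Yang--Baxter equation.
The coefficients are then values of $\bfr$, and these are determined in a
chain of twelve statements, three of them proved by induction on the size of a
minor, which ends with \cite[Theorem 4.6]{Go}. Danilov and Karzanov
\cite{DaKa} later found a general criterion, in terms of planar matchings, for
a proposed quadratic identity among quantum minors to hold.

A second proof of Goodearl's relations can be assembled from the literature on
webs, because the values of $\bfr$ on minors are the matrix entries of the
braiding of two quantum exterior powers. That braiding is an alternating sum
of ``ladder'' operators, by Murakami--Ohtsuki--Yamada \cite[Theorem 5.1]{MOY}
and Cautis--Kamnitzer--Morrison \cite[Corollary 6.2.3]{CKM}; see also
\cite{CKL}. Kashaev and Mangazeev \cite{KaMa}, whose work is the closest to
ours, derive this formula by diagrammatic calculus in a braided Hopf algebra
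and go on to calculate the matrix entries. On this route one has to construct
the braiding, prove that it equals the ladder sum, and evaluate the sum.

The point of this note is that the first two of these steps can be omitted.
Arrange all products of two quantum minors in a square matrix $P$. Any scalar
matrix which commutes with $P$ yields quadratic relations, whether or not it
is known to be a braiding. Two Laplace expansions show that $P$ commutes with
the matrix $F$ that transfers indices from one minor to the other. Hence $P$
commutes with
\[
W=FDF\tr
\]
for every diagonal matrix $D$ whose entries depend only on the sizes of the
minors. For a suitable $D$, each entry of $W$ is the expansion of a product of
binomials, and these products are Goodearl's coefficients. The whole proof
consists of Lemma \ref{commute} and Proposition \ref{entries}, from which the
relations are read off in Theorem \ref{main}. It uses no R-matrix, no
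comultiplication and no representation theory. Once the relations are known,
the values of $\bfr$ follow by comparing coefficients (Theorem \ref{rthm}), so
the logical order of \cite{Go} is reversed.

The ingredients have earlier sources. Up to normalization, $F$ is the sum of
the one-rung ladders of \cite{CKM}, and the blocks of $W$ that we use are the
ladder sums just mentioned. Thus Proposition \ref{entries} should be regarded
as a version of the calculation in \cite{KaMa}. The double expansion in Lemma
\ref{commute} is the classical device for proving exchange relations of
Pl\"ucker type. Comparing coefficients at minors with separated index sets, as
we do in the last two sections, is an idea from the proof of \cite[Theorem
6.3]{Go}. No result of \cite{CKL, CKM, Go, KaMa, MOY} is assumed.

Section \ref{sec1} fixes notation, Section \ref{sec2} contains the two
computations, and Section \ref{sec3} gives the commutation relations. The
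remaining sections are not needed for that result. They recover the formula
for $\bfr$ (Section \ref{sec4}) and the other general commutation relations of
\cite{Go} (Section \ref{sec5}).

\section{Notation and conventions} \label{sec1}

Throughout, $k$ is any field and $q$ is any nonzero element of $k$. Put
\[
p=-q, \qquad\qquad \qhat=q-q^{-1}=p^{-1}-p.
\]

\begin{subsec} \textbf{Generators and relations.}
The $k$-algebra $A=\OqMn$ has generators $X_{ij}$, for $1\le i,j\le n$,
subject to the following relations for $i<l$ and $j<m$:
\begin{equation} \label{rels}
\begin{aligned}
X_{is}X_{ls} &= qX_{ls}X_{is}, &\qquad X_{im}X_{lj} &= X_{lj}X_{im},\\
X_{sj}X_{sm} &= qX_{sm}X_{sj}, &\qquad
X_{ij}X_{lm}-X_{lm}X_{ij} &= \qhat X_{im}X_{lj},
\end{aligned}
\end{equation}
where $s$ is arbitrary.
\end{subsec}

\begin{subsec} \textbf{Index sets.}
An {\it index set\/} is a subset of $\{1,\dots,n\}$; braces are dropped from
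singletons. We identify an index set with its characteristic vector in
$\ZZ^n$. Thus $+$ and $-$ are vector operations, while $\setminus$ is the
difference of sets. The equation $I+M=J+N$ says that $I\cap M=J\cap N$ and
$I\cup M=J\cup N$.

Let $\ell$ be the bilinear form $\ell(u;v)=\sum_{i>j}u_iv_j$ on $\ZZ^n$. For
index sets, $\ell(S;T)$ counts the pairs $(s,t)\in S\times T$ with $s>t$, and
so
\begin{equation} \label{ell}
\ell(S;T)+\ell(T;S)=|S||T|-|S\cap T|, \qquad\qquad
\ell(S;S)=\tbinom{|S|}{2}.
\end{equation}
Set $\br ST=p^{\ell(S;T)}$ if $S\cap T=\varnothing$, and $\br ST=0$ otherwise.

When $|S|=|I|$, we write $S\le I$ if, for each $l$, the $l$-th smallest
element of $S$ is at most the $l$-th smallest element of $I$. Equivalently,
$|S\cap[1,x]|\ge|I\cap[1,x]|$ for all $x$. In particular, $S\le I$ if and only
if $S\setminus I\le I\setminus S$.
\end{subsec}

\begin{subsec} \textbf{Quantum minors and the transpose.}
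For $I=\{i_1<\dots<i_t\}$ and $J=\{j_1<\dots<j_t\}$, put
\begin{equation} \label{minor}
[I|J]=\sum_{\sigma\in S_t}p^{\operatorname{inv}(\sigma)}
X_{i_1,j_{\sigma(1)}}\cdots X_{i_t,j_{\sigma(t)}},
\end{equation}
where $\operatorname{inv}(\sigma)$ is the number of inversions of $\sigma$. We
set $[\varnothing|\varnothing]=1$, and $[I|J]=0$ when $|I|\ne|J|$. The rule
$X_{ij}\mapsto X_{ji}$ defines a $k$-algebra automorphism $\tau$ of $A$, and
$\tau([I|J])=[J|I]$ \cite[Proposition 3.7.1, Lemma 4.3.1]{PaWa}.
\end{subsec}

\begin{subsec} \textbf{Quantum Laplace expansions.}
With these conventions, the standard expansions \cite[Proposition 1.1]{NYM}
read as follows, for arbitrary index sets:
\begin{align}
\br{I_1}{I_2}\,[I_1\cup I_2|J] &=
\sum_{J=J_1\sqcup J_2}\br{J_1}{J_2}\,[I_1|J_1][I_2|J_2], \label{lap1}\\
\br{J_1}{J_2}\,[I|J_1\cup J_2] &=
\sum_{I=I_1\sqcup I_2}\br{I_1}{I_2}\,[I_1|J_1][I_2|J_2]. \label{lap2}
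\end{align}
We recall the usual argument, which works for all $k$ and $q$. The quantum
exterior algebra $\Lambda$ has basis $(e_S)$ and product
$e_Se_T=\br ST e_{S\cup T}$. By \eqref{rels}, the elements
$f_i=\sum_jX_{ij}\otimes e_j$ of $A\otimes\Lambda$ satisfy $f_i^2=0$ and
$f_lf_i=pf_if_l$ for $i<l$. Hence the increasing products
$f_I=\sum_J[I|J]\otimes e_J$ satisfy
$f_{I_1}f_{I_2}=\br{I_1}{I_2}f_{I_1\cup I_2}$. The coefficient of $e_J$ gives
\eqref{lap1}, and applying $\tau$ gives \eqref{lap2}.
\end{subsec}

\begin{subsec} \label{coeffs} \textbf{Definition of the coefficients.}
For $d\ge1$, let $[d]_p=p^{d-1}+p^{d-3}+\dots+p^{1-d}$, so that
\begin{equation} \label{qint}
1-p^{2d}=\qhat p^d\,[d]_p.
\end{equation}
Given index sets $Y=\{y_1<\dots<y_m\}$ and $Z$ of the same size, put
\[
d_l=|Z\cap[1,y_l]|-l+1 \qquad\qquad (1\le l\le m).
\]
Then $Z\le Y$ exactly when all $d_l\ge1$, and in that case we define
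$\xi_q(Y;Z)=[d_1]_p\cdots[d_m]_p$. Otherwise {\it some $d_l$ is zero\/},
because $d_1\ge0$ and $d_{l+1}\ge d_l-1$.

Now let $|I|=|S|$ and $|M|=|T|$. If $S\le I$ and $S+T=I+M$, define
\begin{equation} \label{rho}
\rho^{I,M}_{S,T}=q^{|I\cap M|}\,\qhat^{|I\setminus S|}\,
p^{\ell((S\setminus T)\cup(M\setminus I);\,I-S)}\,
\xi_q(I\setminus S;S\setminus I).
\end{equation}
If either condition fails, put $\rho^{I,M}_{S,T}=0$. These are the scalars
that appear in \cite[Theorem 4.6]{Go}. They do not depend on $n$.
\end{subsec}

\section{Two computations} \label{sec2}

\begin{subsec} \textbf{Definition of the matrices $P$, $F$, $D$, $W$.}
The rows and columns of our matrices are labelled by ordered pairs of index
sets, with the row label written as a superscript. Put
\[
P^{M,I}_{N,J}=[M|N][I|J].
\]
Let $F$ be the scalar matrix whose only nonzero entries are
\begin{equation} \label{Fdef}
F^{M,\,I}_{M\cup K,\,I\setminus K}=\br MK\br K{I\setminus K}
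\qquad\qquad (K\subseteq I\setminus M).
\end{equation}
Let $D$ be the diagonal matrix with entry $(-1)^{|H|}p^{|H|(|H|+1)}$ in
position $(G,H)$, and set $W=FDF\tr$.
\end{subsec}

\begin{procl} \label{commute} {\bf Lemma.} $WP=PW$.
\end{procl}

\begin{proof} Expand by \eqref{lap1}, and then contract by \eqref{lap2}:
\begin{align*}
(FP)^{M,I}_{N,J}
&=\sum_{I=K\sqcup H}\br KH\br MK\,[M\cup K|N][H|J]\\
&=\sum_{I=K\sqcup H}\ \sum_{N=G\sqcup L}\br KH\br GL\,[M|G][K|L][H|J]\\
&=\sum_{N=G\sqcup L}\br GL\br LJ\,[M|G][I|L\cup J]
\;=\;(PF)^{M,I}_{N,J}.
\end{align*}
Thus $FP=PF$. Applying $\tau$ to every entry gives $FP\tr=P\tr F$. As $F$ is
a scalar matrix, we may transpose this to get $PF\tr=F\tr P$. Finally, $D$
commutes with $P$ because $P^{M,I}_{N,J}=0$ unless $|I|=|J|$.
\end{proof}

\begin{procl} \label{entries} {\bf Proposition.}
If $|S|=|I|$ and $|T|=|M|$, then
$W^{M,I}_{S,T}=p^{|I||M|}\rho^{I,M}_{S,T}$.
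\end{procl}

\begin{proof} By \eqref{Fdef}, the entry $F^{M,I}_{G,H}$ is nonzero exactly
when $I\cap M\subseteq H\subseteq I$ and $G+H=I+M$. It is then $p$ raised to
the power
\begin{equation} \label{Fexp}
\ell(M;I-H)+\ell(I-H;H)=\ell(M;I)+\ell(I-M;H)-\tbinom{|H|}{2}.
\end{equation}
In particular, the sum
\[
W^{M,I}_{S,T}=\sum_{G,H}(-1)^{|H|}p^{|H|(|H|+1)}F^{M,I}_{G,H}F^{S,T}_{G,H}
\]
vanishes unless $S+T=I+M$, which we now assume. Put
\begin{gather*}
C=I\cap M=S\cap T,\qquad Y=I\setminus S,\qquad Z=S\setminus I,\qquad
m=|Y|=|Z|,\\
u=I-S=T-M=Y-Z,\qquad\qquad d(h)=1+\ell(u;h).
\end{gather*}
Then $I\cap T=C\sqcup Y$ and $S\cap M=C\sqcup Z$. The sum has one nonzero term
for each $H$ with $C\subseteq H\subseteq C\sqcup Y$. Apply \eqref{Fexp} to
both entries of $F$. Since $(I-M)+(T-S)=2u$, and since the parts of the
exponent that are quadratic in $|H|$ cancel, this term equals
\[
p^{\ell(M;I)+\ell(S;T)}\prod_{h\in H}\bigl(-p^{2d(h)}\bigr).
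\]
Summing over $H$, we obtain
\begin{equation} \label{product}
W^{M,I}_{S,T}=p^{\ell(M;I)+\ell(S;T)}\prod_{c\in C}\bigl(-p^{2d(c)}\bigr)
\prod_{y\in Y}\bigl(1-p^{2d(y)}\bigr).
\end{equation}

What is left is to rewrite \eqref{product} in the notation of \S\ref{coeffs}.
If $y_l$ is the $l$-th smallest element of $Y$, then
\[
d(y_l)=1+(m-l)-\bigl(m-|Z\cap[1,y_l]|\bigr)=d_l.
\]
If $S\not\le I$, then $Z\not\le Y$, so some $d_l$ is zero and \eqref{product}
vanishes. If $S\le I$, then \eqref{qint} and $-p=q$ turn \eqref{product} into
$q^{|C|}\qhat^{m}p^e\,\xi_q(Y;Z)$, where
\[
e=\bigl(\ell(M;I)+\ell(S;T)+|C|+m\bigr)+2\ell(u;C)+\ell(u;Y).
\]
We apply \eqref{ell} to each of the three summands. For the first, use
$I=S+u$, $T=M+u$ and $|S\cap M|=|C|+m$. For the others, use that $Y$ and $Z$
have the same size and are disjoint from $C$. This gives
\begin{align*}
\ell(M;I)+\ell(S;T)+|C|+m &= |I||M|+\ell(S+M;u),\\
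\ell(u;C) &= -\ell(C;u),\\
\ell(u;Y) &= \tbinom m2-\ell(Z;Y)=-\ell(Z;u).
\end{align*}
Hence $e=|I||M|+\ell(S+M-2C-Z;\,u)$. Since
\[
S+M-2C-Z=(S\cup M)\setminus C=(S\setminus T)\cup(M\setminus I),
\]
this agrees with \eqref{rho}.
\end{proof}

\begin{subsec} \textbf{Example.}
Take $I=45678$, $S=12345$, $M=123459$ and $T=456789$. Here $C=45$ and $Y=678$,
while $\ell(M;I)=6$ and $\ell(S;T)=1$. The values of $d$ at $4,5,6,7,8$ are
$4,4,3,2,1$. By \eqref{product},
\[
W^{M,I}_{S,T}=p^{23}(1-p^6)(1-p^4)(1-p^2)
=p^{30}\cdot q^2\,\qhat^3p^{-3}\,[3]_p[2]_p.
\]
After removal of the factor $p^{|I||M|}=p^{30}$, this is the value found in
\cite[Example 4.7]{Go}.
\end{subsec}

\section{General commutation relations} \label{sec3}

\begin{subsec} \label{defs} \textbf{Definitions of index sets and
coefficients.}
We state the result in the notation of \cite{Go}. For index sets $I$ and $M$,
let $\lsq IM$ be the collection of all $S$ such that
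\[
I\cap M\subseteq S\subseteq I\cup M,\qquad |S|=|I|,\qquad S\le I,
\]
and define $\grq IM$ in the same way with $S\ge I$. For $S$ in either
collection, $S\nat$ denotes the index set $I+M-S$. For $S\in\lsq IM$ and
$T\in\grq JN$ (so that $T\nat=J+N-T$), put
\begin{align*}
\cL(S,I,M) &= \ell\bigl((S\setminus S\nat)\cup(M\setminus I);\,I-S\bigr),\\
\cL\nat(T,J,N) &= \ell\bigl((T\nat\setminus T)\cup(J\setminus N);\,T-J\bigr),\\
\lambda_S &= \qhat^{|I\setminus S|}(-q)^{\cL(S,I,M)}\,
\xi_q(I\setminus S;S\setminus I),\\
\mu_T &= \qhat^{|T\setminus J|}(-q)^{\cL\nat(T,J,N)}\,
\xi_q(T\setminus J;J\setminus T).
\end{align*}
Note that $\lambda_I=\mu_J=1$. Thus the terms $S=I$ and $T=J$ in the theorem
below are $q^{|I\cap M|}[I|J][M|N]$ and $q^{|J\cap N|}[M|N][I|J]$.
\end{subsec}

\begin{procl} \label{main} {\bf Theorem} \textup{\cite[Theorem 5.2]{Go}}{\bf.}
For all index sets with $|I|=|J|$ and $|M|=|N|$,
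\begin{equation} \label{maineq}
q^{|I\cap M|}\sum_{S\in\lsq IM}\lambda_S\,[S|J][S\nat|N]
=q^{|J\cap N|}\sum_{T\in\grq JN}\mu_T\,[M|T\nat][I|T].
\end{equation}
\end{procl}

\begin{proof} Take the entry of $WP=PW$ in row $(M,I)$ and column $(J,N)$, and
divide by $p^{|I||M|}$. By Proposition \ref{entries}, the result is
\begin{equation} \label{compact}
\sum_{S,S'}\rho^{I,M}_{S,S'}\,[S|J][S'|N]
=\sum_{T,T'}\rho^{T,T'}_{J,N}\,[M|T'][I|T],
\end{equation}
where $|S|=|T|=|I|$ and $|S'|=|T'|=|M|$, since all other products of minors
are zero. By \eqref{rho}, the coefficient on the left is
$q^{|I\cap M|}\lambda_S$ if $S\in\lsq IM$ and $S'=S\nat$, and is zero
otherwise. Likewise, the coefficient on the right is $q^{|J\cap N|}\mu_T$ if
$T\in\grq JN$ and $T'=T\nat$, and is zero otherwise.
\end{proof}

\section{Computation of $\bfr\bigl([I|J],[M|N]\bigr)$} \label{sec4}

\begin{subsec} \textbf{The braiding form.}
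Recall that $A$ is a bialgebra, with
\[
\Delta([I|J])=\sum_{|S|=|I|}[I|S]\otimes[S|J],\qquad\qquad
\eps([I|J])=\delta_{I,J}
\]
\cite[Proposition 9.7]{KlSc}. By \cite[Theorem 10.7]{KlSc}, it carries a
bilinear form $\bfr$ such that $\bfr(x,1)=\bfr(1,x)=\eps(x)$ and, in Sweedler
notation,
\begin{gather}
\sum\bfr(x_1,y_1)\,x_2y_2=\sum\bfr(x_2,y_2)\,y_1x_1, \label{r1}\\
\bfr(xy,z)=\sum\bfr(x,z_1)\bfr(y,z_2),\qquad
\bfr(x,yz)=\sum\bfr(x_1,z)\bfr(x_2,y). \label{r2}
\end{gather}
Its values on pairs of generators are zero except for
\begin{equation} \label{r3}
\bfr(X_{ii},X_{jj})=q^{\delta_{ij}},\qquad\qquad
\bfr(X_{ij},X_{ji})=\qhat\quad(i>j).
\end{equation}

The value of $\bfr$ on two given monomials does not change when $n$ is
increased. Indeed, \eqref{r2} expands it as a sum of products of factors
$\bfr(X_{ij},X_{lm})$, in which each of $i,l$ is either a row index of one of
the monomials or a column index in an earlier factor. A nonzero factor has
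$\{j,m\}=\{i,l\}$, so no new index enters a nonzero term.
\end{subsec}

\begin{subsec} \label{sep} \textbf{Separated rows.}
Fix $a,b\ge0$, assume that $n\ge a+b$, and put $U=\{1,\dots,a\}$ and
$V=\{a+1,\dots,a+b\}$. In the rest of this section, $I$ and $J$ have size $a$,
while $M$ and $N$ have size $b$. Since $S\le U$ forces $S=U$, relation
\eqref{compact} for the row sets $U$ and $V$ reads
\begin{equation} \label{sepeq}
[U|J][V|N]=\sum_{I,M}\rho^{I,M}_{J,N}\,[V|M][U|I].
\end{equation}
\end{subsec}

\begin{procl} \label{indep} {\bf Lemma.}
The products $[U|J][V|N]$ are linearly independent over $k$, and so are the
products $[V|M][U|I]$.
\end{procl}

\begin{proof} The monomials in the $X_{ij}$ whose factors are in lexicographic
order form a basis of $A$ \cite[Theorem 3.5.1]{PaWa}. By \eqref{minor},
$[U|J][V|N]$ is a nonzero combination of basis monomials
$X_{1,j_1}\cdots X_{a+b,j_{a+b}}$ with $\{j_1,\dots,j_a\}=J$ and
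$\{j_{a+1},\dots,j_{a+b}\}=N$. Different pairs $(J,N)$ share no monomial, so
the first family is independent. The second family has equally many members,
and by \eqref{sepeq} its span contains the first.
\end{proof}

\begin{procl} \label{rthm} {\bf Theorem} \textup{\cite[Theorem 4.6]{Go}}{\bf.}
For all index sets with $|I|=|J|$ and $|M|=|N|$,
\[
\bfr\bigl([I|J],[M|N]\bigr)=\rho^{I,M}_{J,N}.
\]
\end{procl}

\begin{proof} Neither side changes when $n$ is increased, so we may work in
the setting of \S\ref{sep}. We claim that $\bfr(x,y)=\eps(x)\eps(y)$ whenever
$x$ and $y$ are monomials with row indices in $U$ and $V$, respectively. This
holds if $x$ or $y$ is $1$, and by \eqref{r3} it holds if both are generators.
The left tensor factors in the coproduct of a monomial are monomials with the
same row indices. Hence, by \eqref{r2} and induction on total length,
\[
\bfr(x'x'',y)=\eps(x')\,\bfr(x'',y),\qquad\qquad
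\bfr(x,y'y'')=\eps(y'')\,\bfr(x,y')
\]
for proper factorizations $x=x'x''$ and $y=y'y''$. The claim follows.

Consequently, \eqref{r1} with $x=[U|J]$ and $y=[V|N]$ becomes
\[
[U|J][V|N]=\sum_{I,M}\bfr\bigl([I|J],[M|N]\bigr)\,[V|M][U|I].
\]
Compare this with \eqref{sepeq}, using Lemma \ref{indep}.
\end{proof}

\section{Some variants} \label{sec5}

\begin{subsec} \label{opp} \textbf{The opposite algebra.}
Write $\rhotil$, $\lambdatil_S$, $\mutil_T$ for the scalars obtained from
$\rho$, $\lambda_S$, $\mu_T$ on replacing $q$ by $q^{-1}$. This replacement
changes the sign of $\qhat$ and fixes $\xi_q$.

By \eqref{rels}, the opposite algebra of $A$ is
${\mathcal O}_{q^{-1}}(M_n(k))$, on the same generators. Its quantum minors
$[I|J]'$ coincide with those of $A$. To see this, let $i=\min I$, and use
\eqref{lap1} in both algebras together with induction on $|I|$. With products
taken in $A$,
\begin{align*}
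[I|J]' &=\sum_{j\in J}p^{-\ell(j;J\setminus j)}\,
[I\setminus i|J\setminus j]\,X_{ij}\\
&=p^{1-|I|}\sum_{j\in J}\br{J\setminus j}{j}\,
[I\setminus i|J\setminus j]\,X_{ij}=[I|J].
\end{align*}
Therefore \eqref{maineq} and \eqref{sepeq} remain true if all products are
reversed and $q$ is replaced by $q^{-1}$ in the coefficients. For
\eqref{maineq}, this gives the following.
\end{subsec}

\begin{procl} \label{oppcor} {\bf Corollary.}
For all index sets with $|I|=|J|$ and $|M|=|N|$,
\begin{equation} \label{oppeq}
q^{|I\cap M|}\sum_{T\in\grq JN}\mutil_T\,[I|T][M|T\nat]
=q^{|J\cap N|}\sum_{S\in\lsq IM}\lambdatil_S\,[S\nat|N][S|J].
\end{equation}
\end{procl}

\begin{procl} \label{onesided} {\bf Theorem}
\textup{\cite[Theorem 6.3]{Go}}{\bf.}
For all index sets with $|I|=|J|$ and $|M|=|N|$,
\begin{equation} \label{oneeq}
q^{|I\cap M|}[I|J][M|N]=q^{|J\cap N|}
\sum_{\substack{S\in\lsq IM\\ T\in\grq JN}}
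\lambdatil_S\,\mu_T\,[S\nat|T\nat][S|T].
\end{equation}
\end{procl}

\begin{proof} We first show that
\begin{equation} \label{inverse}
\sum_{S,S'}\rhotil^{\,I,M}_{S,S'}\,\rho^{S,S'}_{J,N}
=\delta_{I,J}\,\delta_{M,N}.
\end{equation}
This does not involve $n$, so we may again work in the setting of
\S\ref{sep}. By \eqref{sepeq} and its reversed form,
\[
[U|J][V|N]=\sum_{S,S'}\rho^{S,S'}_{J,N}\,[V|S'][U|S]
=\sum_{I,M}\sum_{S,S'}\rhotil^{\,I,M}_{S,S'}\,\rho^{S,S'}_{J,N}\,[U|I][V|M],
\]
and Lemma \ref{indep} gives \eqref{inverse}.

Now write \eqref{compact} for the row sets $S,S'$ in place of $I,M$, multiply
by $\rhotil^{\,I,M}_{S,S'}$, and sum over $S,S'$. By \eqref{inverse}, only one
product survives on the left:
\[
[I|J][M|N]=\sum_{S,S',T,T'}\rhotil^{\,I,M}_{S,S'}\,\rho^{T,T'}_{J,N}\,
[S'|T'][S|T].
\]
As in the proof of Theorem \ref{main}, the coefficient is
$q^{|J\cap N|-|I\cap M|}\lambdatil_S\mu_T$ when $S\in\lsq IM$, $T\in\grq JN$,
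$S'=S\nat$ and $T'=T\nat$, and it is zero otherwise.
\end{proof}

\begin{subsec} \textbf{Remark.}
Applying $\tau$ to \eqref{maineq}, \eqref{oppeq} and \eqref{oneeq} exchanges
the roles of rows and columns. The three relations and their three transposes
are, after relabelling, the six general commutation relations of
\cite[Sections 5 and 6]{Go}.
\end{subsec}

\end{document}
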